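\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\fo}{f_{\mathrm{odd}}}
\newcommand{\pbox}{p_{\mathrm{box}}}
\newcommand{\pbr}{p_{\mathrm{brick}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Near-optimal odd partitions of high dimensional boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Alon, Bohman, Holzman and Kleitman, $2^d$ proper sub-boxes are needed to partition a $d$-dimensional discrete box. When the box and all the parts must have odd size, Buci\'c, Lidick\'y, Long and Wagner showed that about $2.93^d$ parts suffice, and asked whether $(2+o(1))^d$ suffice when the sides are long. We prove that they do. We also show that the smallest partition of a large box into bricks such that every axis-parallel line meets at least $k$ of them has size $(2+o(1))^dk$, uniformly in $k$. This answers a second question of the same authors.
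\end{abstract}
\maketitle

\section{Introduction}

A \emph{$d$-dimensional discrete box} is a product $A=A_1\times\dots\times A_d$ of finite sets, each with at least two elements. A \emph{sub-box} is a product $B=B_1\times\dots\times B_d$ of non-empty sets $B_i\subseteq A_i$, called its \emph{sides}, and it is \emph{proper} if no $B_i$ is the whole of $A_i$. Cutting every side in two partitions $A$ into $2^d$ proper sub-boxes. Kearnes and Kiss~\cite{KK} asked whether one can ever do better, and a short parity argument shows that one cannot.

\begin{theorem}[Alon, Bohman, Holzman, Kleitman~\cite{ABHK}]\label{thm:abhk}
Every partition of a $d$-dimensional discrete box into proper sub-boxes has at least $2^d$ parts.
\end{theorem}

Call a box \emph{odd} if all of its sides have odd size. For odd $n\ge3$, write $\fo(n,d)$ for the least number of odd proper sub-boxes that partition $[n]^d$. An odd set cannot be cut into two odd pieces, so the product construction now gives only $\fo(n,d)\le3^d$. Leader, Mili\'cevi\'c and Tan~\cite{LMT} asked whether this is optimal. A partition of $[5]^3$ into $25$ parts shows that it is not.

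\begin{theorem}[Buci\'c, Lidick\'y, Long, Wagner~\cite{BLLW}]\label{thm:bllw}
If $n\ge5$ is odd and $3\mid d$, then
\[\Big(2+\frac1{2^{n-2}-1}\Big)^d\le \fo(n,d)\le25^{d/3}=(2.924\ldots)^d.\]
\end{theorem}

To our knowledge the upper bound has not been improved for any $n$. The lower bound keeps the base of the exponential above $2$ for each fixed $n$, but it leaves open the following possibility, which is singled out in~\cite{BLLW} as the main problem about $\fo$.

\begin{question}[{\cite[Question 5.1]{BLLW}}]\label{qu:main}
Does $\fo(n,d)^{1/d}$ tend to $2$ as $n,d\to\infty$?
\end{question}

Our main result is that it does. On the exponential scale, then, the parity constraint costs nothing.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for $0<\delta\le1/2$. If $d\ge\exp(\delta^{-C})$ and $n\ge\exp\exp(\delta^{-C})$ is odd, then
\[\fo(n,d)\le(2+\delta)^d.\]
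In particular, $\fo(n,d)=(2+o(1))^d$ as $n,d\to\infty$.
\end{theorem}

The proof uses no small example and no computation. Inclusion--exclusion writes a box with long sides as a \emph{signed} sum of $2^{d+1}-1$ odd proper sub-boxes, and we show how to remove the signs with the help of further coordinates. The method says nothing about short sides. There we only record a small gain that can be read off from the example in~\cite{BLLW}.

\begin{proposition}\label{prop:five}
For every odd $n\ge5$ we have $\fo(n,d)=O(2.921^d)$.
\end{proposition}

In an odd partition every axis-parallel line meets at least three parts. Following~\cite{BLLW}, call a partition \emph{$k$-piercing} if every axis-parallel line meets at least $k$ parts, and call a sub-box a \emph{brick} if its sides are intervals. For $k\ge2$, let $\pbox(d,k)$ and $\pbr(d,k)$ be the least sizes of $k$-piercing partitions of $[n]^d$ into proper sub-boxes and proper bricks respectively, where $n$ is sufficiently large. It was shown in~\cite{BLLW} that $\pbox(d,k)\le15^{d/2}k$ and
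\begin{equation}\label{eq:oldbrick}
d2^{d-1}(k-2)+2^d\le\pbr(d,k)\le3.92^dk.
\end{equation}
One ingredient of our proof is enough to determine the correct base in~\eqref{eq:oldbrick}.

\begin{theorem}\label{thm:pierce}
For all $d,k\ge2$ we have
\[\pbox(d,k)\le\pbr(d,k)\le2^{\,d+O(\sqrt d\,\log^{3/2}d)}\,k,\]
with an absolute implied constant.
\end{theorem}

Hence $\pbr(d,k)=(2+o(1))^dk$ as $d\to\infty$, uniformly in $k$, and $\pbox(d,k)=(2+o(1))^d$ for each fixed $k$. Question 5.2 of~\cite{BLLW} asks for a lower bound of the form $(2+\eps)^d$ when $k$ is fixed, and Theorem~\ref{thm:pierce} shows that there is none, even for bricks.

Section~\ref{sec:setup} collects notation and describes the stretching operation on which both theorems rest. Theorem~\ref{thm:main} and Proposition~\ref{prop:five} are proved in Section~\ref{sec:odd}, and Theorem~\ref{thm:pierce} in Section~\ref{sec:pierce}. The latter section is short and can be read first. We close with some open problems in Section~\ref{sec:concl}.

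Other work on piercing has concentrated on low dimensions. Holzman~\cite{Holzman} proved that $\pbox(2,k)=4(k-1)$, and Ackerman and Pinchasi~\cite{AP} treated an asymmetric version. Choi, Kim and Seo~\cite{CKS} showed that $\pbr(3,k)\le12k-15$ for $k\ge3$, which by taking products gives the base $21^{1/3}\approx2.76$ when $k=3$. See also~\cite{GKP} for the extremal partitions in Theorem~\ref{thm:abhk}, and~\cite{CEWW,White} for the related problem of double covers.

\section{Set-up and previous results}\label{sec:setup}

For brevity we call an odd proper sub-box a \emph{tile}. A single point is a tile, and a product of tiles is a tile of the product box. Replacing one element of a side by an odd number of elements turns a partition into tiles into another one. So, as noted in~\cite{BLLW}, $\fo(n,d)$ is submultiplicative in $d$ and non-increasing in odd $n$, and the limit $\alpha_n=\lim_{d\to\infty}\fo(n,d)^{1/d}$ exists. We put $\fo(n,0)=1$. Dividing $q$ by $d$ with remainder shows that for $\gamma\ge1$,
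\begin{equation}\label{eq:alldim}
\fo(n,d)\le\gamma^d\quad\Longrightarrow\quad\fo(n,q)\le3^d\gamma^q\ \text{ for all }q\ge0.
\end{equation}

Logarithms are natural unless a base is shown. We use Hoeffding's inequality~\cite{Hoeffding}: if $W$ is a sum of at most $j$ independent uniform signs and $u\ge0$, then $\mathbb P(W\ge u)\le e^{-u^2/(2j)}$.

From now on our ambient boxes have the form $A=\prod_i\{0,1,\dots,m_i\}$, and we call $0$ and $m_i$ the \emph{ends} of the $i$th side. A side of a sub-box $B$ is \emph{inner} if it contains neither end, and \emph{wide} if it contains both. Define $\lambda(B),\rho(B)\in\{-1,1\}^d$ by
\[\lambda_i(B)=1\iff0\notin B_i,\qquad\qquad\rho_i(B)=1\iff m_i\notin B_i.\]
Thus $\lambda_i+\rho_i$ equals $2$ on inner sides, $-2$ on wide sides, and $0$ otherwise.

A \emph{random reflection} of a partition of $A$ is its image after applying $x_i\mapsto m_i-x_i$ with probability $1/2$, independently for each $i$. This preserves inner and wide sides. On the other sides of a given part, the $\lambda_i=-\rho_i$ become independent uniform signs.

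Both of our constructions superimpose distorted copies of one partition. The idea of stacking a partition on a rotated and rescaled copy of itself appears in~\cite[Lemma 4.1]{BLLW}, and we need the following extreme form of rescaling. For $M\ge1$ let $A^{[M]}=\prod_i\{0,1,\dots,Mm_i\}$, and for $j\in[M]$ define the surjection $\pi_j\colon A^{[M]}\to A$ by
\[\pi_j(x)_i=\min\big\{m_i,\ \max\{0,\ x_i-(j-1)m_i\}\big\}.\]
If $\cT$ is a partition of $A$, then $\{\pi_j^{-1}(B):B\in\cT\}$ is a partition of $A^{[M]}$, which we call the \emph{$j$th copy} of $\cT$. All of its cuts lie in the $j$th of the $M$ segments of each side.

\begin{lemma}\label{lem:stretch}
Let $B,B'$ be proper sub-boxes of $A$ and let $j,j'\in[M]$.
\begin{enumerate}[\upshape(a)]
\item The set $\pi_j^{-1}(B)$ is a proper sub-box with the same vectors $\lambda$ and $\rho$ as $B$. It is a brick if $B$ is, and it is odd if $A$ and $B$ are.
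\item If $j<j'$ and $\rho_i(B)=\lambda_i(B')=1$ for some $i$, then $\pi_j^{-1}(B)\cap\pi_{j'}^{-1}(B')=\emptyset$.
\item If $j<j'$ and $A,B,B'$ are odd, then $\pi_j^{-1}(B)\cap\pi_{j'}^{-1}(B')$ is empty or a tile.
\end{enumerate}
\end{lemma}

\begin{proof}
In each coordinate $\pi_j$ is monotone, surjective and sends ends to ends. Its fibres have size $1$, $(j-1)m_i+1$ or $(M-j)m_i+1$, all of which are odd when $m_i$ is even. This gives (a).

Now let $j<j'$, and let $S$ and $S'$ be the $i$th sides of $\pi_j^{-1}(B)$ and $\pi_{j'}^{-1}(B')$. Then $S$ contains all of the points $x\ge jm_i$ if $\rho_i(B)=-1$, and none of them otherwise. Likewise $S'$ contains all of the points $x\le jm_i$ if $\lambda_i(B')=-1$, and none of them otherwise. If both signs are $1$ then $S\cap S'=\emptyset$, proving (b). If exactly one is $1$ then one of $S,S'$ contains the other. If neither is $1$ then $S\cup S'$ is the whole side, so $|S\cap S'|=|S|+|S'|-(Mm_i+1)$. Together with (a) this proves (c).
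\end{proof}

\section{Partitioning into odd boxes}\label{sec:odd}

Here is the plan. We write a box $X$ as an alternating sum of few tiles $Q_1,\dots,Q_N$. These overlap, so we separate them by multiplying $Q_p$ by the $p$th square in the bottom row of a `chessboard' drawn in a second box. Above each point of $X$, the unused part of the board can be covered by dominoes. We will construct a board in which a square needs roughly as many tiles as the whole board does, while a domino needs far fewer. The dominoes are then negligible, and the coordinates of $X$ have been added at a cost of little more than a factor of $2$ each.

The board is made from copies of a partition most of whose tiles have many inner sides. Creating these sides has a price. However, they survive the construction, so we can repeat it often enough to recover that price.

\subsection{Signed partitions and dominoes}

The first lemma is the inclusion--exclusion identity familiar from Ryser's formula for the permanent~\cite{Ryser}.

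\begin{lemma}\label{lem:signed}
Let $b,q\ge1$, let $X=\{0,1,\dots,2b+2\}^{bq}$ and let $N=(2^{b+1}-1)^q$. There are tiles $Q_1,\dots,Q_N$ of $X$ such that for every $x\in X$ the set $H(x)=\{p:x\in Q_p\}$ has exactly one more odd element than it has even elements.
\end{lemma}

\begin{proof}
First let $q=1$. For non-empty $J\subseteq[b+1]$, let $Q_J$ be the set of points with no coordinate in $\bigcup_{j\in J}\{2j-1,2j\}$. This is a tile. A point $x$ has only $b$ coordinates, so the set $I$ of those $j\in[b+1]$ for which it avoids $\{2j-1,2j\}$ is non-empty. Therefore
\[\sum_{J:\,x\in Q_J}(-1)^{|J|+1}=\sum_{\emptyset\ne J\subseteq I}(-1)^{|J|+1}=1.\]
Multiplying $q$ such identities gives $N$ tiles of $X$, each with a sign, such that the signs of the tiles through any point sum to $1$. The origin lies in every tile, so there is one more positive tile than there are negative ones. Give the positive tiles the odd indices.
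\end{proof}

\begin{lemma}\label{lem:domino}
Let $N$ and $t$ be odd. Suppose that $H\subseteq[N]$ has exactly one more odd element than it has even elements, and that $|H|\le t$. Then $([N]\times[t])\setminus(H\times\{1\})$ can be partitioned into dominoes.
\end{lemma}

\begin{proof}
We use induction on $|H|$. If $H$ is a single odd number, then the rest of the bottom row consists of two intervals of even length, and the other $t-1$ rows can be covered vertically.

Otherwise $H$ has two consecutive members $p<p'$ of opposite parity. Cover the cells strictly between $p$ and $p'$ in row $1$, and the cells from $p$ to $p'$ in row $2$, with horizontal dominoes. In each column $x\notin[p,p']$ place one vertical domino, in rows $1,2$ if $x\notin H$ and in rows $2,3$ if $x\in H$. What remains is the same problem for $t-2$ and $H\setminus\{p,p'\}$.
\end{proof}

\subsection{Admissible partitions}

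Fix $0<\delta\le1/2$, and define in turn
\begin{gather*}
b=\lceil30/\delta\rceil,\qquad\Lambda=2^{b+1}(2b+3)^b,\qquad\eps=\Lambda^{-12}/64,\\
\theta=\frac{\delta}{24\log(2/\delta)},\qquad h=\frac1\theta\log\frac4{\theta^2\eps},\qquad
\Omega=\frac{39}\delta\Big(\frac2\delta\Big)^{2h+1},\qquad R=\lceil\log_2(2\Omega)\rceil.
\end{gather*}
Let $D$ be the least odd integer that is at least $12R\log(1/\eps)/\delta$, let $L=D+Rb$, and let $\ell=2s+1$ be the least odd integer that is at least $R+2L$. Finally put $u_j=\theta j+h$. Here $\Omega$ will be the price mentioned above and $R$ the number of repetitions. Note that $b$, $\log(1/\eps)$, $1/\theta$, $h$, $R$, $D$, $L$ and $\ell$ are all at most $\delta^{-O(1)}$.

A \emph{marked box} is an odd box together with some disjoint ordered lists of $D$ coordinates, called \emph{groups}. There may be coordinates that belong to no group. A product of marked boxes is marked by the groups of all its factors, and $A^{[M]}$ has the same groups as $A$.

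A tile is \emph{rich} on a group if, for some $j\le D$, none of its first $j$ sides in that group is wide and at least $2u_j$ of them are inner. A tile is \emph{admissible} if, on every group, it is rich or has no wide side. A partition is admissible if its parts are admissible tiles. Let $\nu(B)$ be the number of groups on which $B$ is not rich, and for $r\ge0$ define the \emph{weights}
\[w_r(B)=\eps^{-r\nu(B)},\qquad\qquad w_r(\cT)=\sum_{B\in\cT}w_r(B).\]
Thus $|\cT|=w_0(\cT)\le w_1(\cT)\le\cdots$. We use three immediate facts.
\begin{itemize}
\item Reflections and the maps $\pi_j^{-1}$ preserve admissibility and weights.
\item A product of admissible tiles is admissible, and the weights multiply.
\item A tile contained in an admissible tile $B$ is admissible, and its weight is at most that of $B$.
\end{itemize}

We next sort tiles into `low' and `high' ones. A rich tile may have many wide sides late in a group, so we need a rule that ignores them. For $\xi\in\{-1,1\}^D$ write $S_j(\xi)=\xi_1+\dots+\xi_j$. Let $\tau(\xi)$ be the least $j$ with $|S_j(\xi)|\ge u_j$, or $D$ if there is no such $j$, and let $\sigma(\xi)$ be the sign of $S_{\tau(\xi)}(\xi)$. As $D$ is odd, $\sigma(\xi)=\pm1$. Clearly $\sigma(-\xi)=-\sigma(\xi)$. Moreover,
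\begin{equation}\label{eq:sigma}
\xi_i+\xi_i'\ge0\ \text{ for all }i\le\min\{\tau(\xi),\tau(\xi')\}\quad\Longrightarrow\quad\sigma(\xi)+\sigma(\xi')\ge0.
\end{equation}
Indeed, we may assume that $t=\tau(\xi)\le\tau(\xi')$ and $\sigma(\xi)=-1$. Then $S_t(\xi')\ge|S_t(\xi)|>0$, so $\tau(\xi')=t$ and $\sigma(\xi')=1$.

Now let $\xi$ be a sign vector indexed by the coordinates of a marked box with at least one group. Apply $\sigma$ to the restriction of $\xi$ to each group, and let $\chi(\xi)$ be the majority of the results, with a tie decided by the first group. A tile $B$ is \emph{low} if $\chi(\rho(B))=1$, \emph{high} if $\chi(\lambda(B))=1$, and \emph{thin} if it is both.

\begin{lemma}\label{lem:lowhigh}
Every admissible tile is low or high. If $B$ is low, $B'$ is high and $j<j'$, then $\pi_j^{-1}(B)$ and $\pi_{j'}^{-1}(B')$ are disjoint.
\end{lemma}

\begin{proof}
Our majority rule is monotone, and it changes sign when all its inputs do. So if $\sigma(\xi)+\sigma(\xi')\ge0$ on every group, then $\chi(\xi)+\chi(\xi')\ge0$.

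Let $\xi,\xi'$ be the restrictions to one group of the vectors $\lambda,\rho$ of an admissible tile. If the tile has no wide side there, then the hypothesis of~\eqref{eq:sigma} holds. If it is rich, with witness $j$, then $S_j(\xi)+S_j(\xi')\ge4u_j$. Hence $\min\{\tau(\xi),\tau(\xi')\}\le j$, and the hypothesis holds again. This proves the first claim.

If the second claim fails, then Lemma~\ref{lem:stretch}(b) gives $-\rho_i(B)-\lambda_i(B')\ge0$ for all $i$. By~\eqref{eq:sigma} we get $\chi(-\rho(B))+\chi(-\lambda(B'))\ge0$, whereas both terms equal $-1$.
\end{proof}

After a reflection, nearly all of the weight is on thin tiles.

\begin{lemma}\label{lem:thin}
Let $r\ge1$, and let $\cT$ be an admissible partition of a marked box with $g\ge1$ groups. In some reflection of $\cT$, the tiles that are not thin have total $w_{r-1}$-weight at most $(4\eps)^{g/2}w_r(\cT)$.
\end{lemma}

\begin{proof}
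Take a random reflection and fix $B\in\cT$. Say that a group \emph{fails} unless the reflected tile has $\sigma(\lambda)=\sigma(\rho)=1$ on it. Different groups fail independently.

Suppose that $B$ is rich on a group, with witness $j$. For $i\le j$ we have $S_i(\lambda)=t_i+W_i$ and $S_i(\rho)=t_i-W_i$, where $t_i$ is the number of inner sides among the first $i$, and $W_i$ is a sum of at most $i$ independent uniform signs. If $|W_i|<u_i$ for all $i\le j$, then both partial sums exceed $-u_i$ for all $i\le j$ and exceed $u_j$ at $i=j$, so the group does not fail. It therefore fails with probability at most
\[\sum_{i\ge1}2e^{-u_i^2/(2i)}\le2e^{-\theta h}\sum_{i\ge1}e^{-\theta^2i/2}\le\frac4{\theta^2}\,e^{-\theta h}=\eps.\]

Let $Z$ be the number of groups that fail. If the reflected tile is not thin then $Z\ge g/2$. Each group contributes a factor of at most $2$ to $\mathbb E\,\eps^{-Z}$ if $B$ is rich on it, and at most $1/\eps$ otherwise. Hence
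\[\mathbb P(Z\ge g/2)\le\eps^{g/2}\,\mathbb E\,\eps^{-Z}\le(4\eps)^{g/2}\eps^{-\nu(B)}.\]
Multiplying by $w_{r-1}(B)$ and summing over $B$ shows that the required bound holds in expectation.
\end{proof}

\subsection{Adding dimensions cheaply}

The following lemma is the heart of the proof. It adds $b$ coordinates per group at a cost of $2^{b+3}$ per group. Its output is again admissible, and all that is used up is one unit of $r$.

\begin{lemma}\label{lem:step}
Let $r\ge1$ and $1\le a\le2^\ell$. Suppose that a $d$-dimensional marked box $A$ with $g\ge1$ groups has an admissible partition $\cT$ with $w_r(\cT)\le a^g$. Put
\[g'=2\ell g,\qquad\qquad d'=2\ell(d+bg).\]
Then some $d'$-dimensional marked box with $g'$ groups has an admissible partition $\cT'$ with
\[w_{r-1}(\cT')\le(2^{b+3}a)^{g'}.\]
The longest side of this box is at most $4^{d'}$ times as long as that of $A$.
\end{lemma}

\begin{proof}
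For a subset $U$ of a marked box, let $\cost(U)$ be the least total $w_{r-1}$-weight of a partition of $U$ into admissible tiles. This is subadditive over disjoint unions and submultiplicative over products. Put $K=a^g$ and $\eta=(4\eps)^{g/2}$. By Lemma~\ref{lem:thin} we may assume that the tiles of $\cT$ that are not thin have total $w_{r-1}$-weight at most $\eta K$.

Take $X$, $N$ and $Q_1,\dots,Q_N$ from Lemma~\ref{lem:signed} with $q=g'$. We regard $X$ as a marked box with no groups, and we write $N=2M-1$.

\smallskip
\emph{Step 1: a chain of sets.} For $j\in[M]$ let $\mathrm{Lo}_j$ and $\mathrm{Hi}_j$ be the unions of the low tiles and of the high tiles in the $j$th copy of $\cT$. By Lemma~\ref{lem:lowhigh} we have $\mathrm{Lo}_j\cup\mathrm{Hi}_j=A^{[M]}$ and $\mathrm{Lo}_j\cap\mathrm{Hi}_{j+1}=\emptyset$. So the sets
\[F_0=\emptyset,\qquad F_{2j-1}=\mathrm{Lo}_j,\quad F_{2j}=A^{[M]}\setminus\mathrm{Hi}_{j+1}\quad(1\le j<M),\qquad F_N=A^{[M]}\]
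form a chain $F_0\subseteq F_1\subseteq\dots\subseteq F_N$. It has the following properties.
\begin{enumerate}[(i)]
\item Each $F_p$ is a union of tiles from a single copy of $\cT$. In particular, $F_p$ and its complement have cost at most $K$.
\item If $p$ is even then $F_p$ has cost at most $\eta K$, and if $p$ is odd then its complement does. This is because the set in question contains no thin tile of that copy.
\item Each difference $F_{p'}\setminus F_p$ has cost at most $K^2$. Indeed, by Lemma~\ref{lem:stretch}(c) the common refinement of two copies of $\cT$ is an admissible partition, and its weight is at most $|\cT|\,w_{r-1}(\cT)\le K^2$.
\end{enumerate}

\smallskip
\emph{Step 2: a path of regions.} The bound in (iii) is wasteful, and we dilute the waste by a majority vote. Let $Y=(A^{[M]})^\ell$, and recall that $\ell=2s+1$. Let $G_p$ be the set of $(y_1,\dots,y_\ell)\in Y$ such that $y_i\in F_p$ for more than $s$ values of $i$. Then $\emptyset=G_0\subseteq\dots\subseteq G_N=Y$, so the sets $V_p=G_p\setminus G_{p-1}$ for $p\in[N]$ partition $Y$. (Some of them may be empty.) We claim that
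\begin{equation}\label{eq:path}
\cost(V_p)\le\ell K^{\ell+1}\quad(p\le N),\qquad\quad\cost(V_p\cup V_{p+1})\le(4\eta)^s\,\ell K^{\ell+1}\quad(p<N).
\end{equation}

To see this, fix $p<p'$ and replace the conditions $y_i\in F_p$ by $y_i\in F_{p'}$ one at a time, for $i=1,\dots,\ell$. Each replacement increases the number of true conditions by $0$ or $1$. A point lies in $G_{p'}\setminus G_p$ exactly when this number passes from $s$ to $s+1$, and that can happen only once. Hence $G_{p'}\setminus G_p$ is the disjoint union over $i\in[\ell]$ of the products of the set $F_{p'}\setminus F_p$, in the $i$th factor, with the set $E_i$ of those $(y_j)_{j\ne i}$ which satisfy exactly $s$ of the $2s$ conditions
\[y_1\in F_{p'},\ \dots,\ y_{i-1}\in F_{p'},\qquad y_{i+1}\in F_p,\ \dots,\ y_\ell\in F_p.\]
By (i), $E_i$ is a union of tiles from a product of $2s$ copies of $\cT$, so $\cost(E_i)\le K^{2s}$. With (iii) this gives the first bound in~\eqref{eq:path}.

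Now suppose that $p$ and $p'$ have the same parity. Split $E_i$ into $\binom{2s}s\le4^s$ product sets according to which conditions hold. In each of them $s$ conditions hold and $s$ do not, so by (ii) there are $s$ factors of cost at most $\eta K$. The other $s$ factors have cost at most $K$. Thus $\cost(E_i)\le(4\eta)^sK^{2s}$. Since $V_p\cup V_{p+1}=G_{p+1}\setminus G_{p-1}$, the second bound in~\eqref{eq:path} follows.

\smallskip
\emph{Step 3: the board.} Consider the marked box $X\times Y\times Y$, which has $g'$ groups and dimension $d'$. Identify the cell $(p,p')\in[N]^2$ with the set $V_p\times V_{p'}$. For each $x\in X$, use Lemma~\ref{lem:domino} to partition $[N]^2\setminus(H(x)\times\{1\})$ into dominoes. Now take the sets
\[Q_p\times V_p\times V_1\quad(p\in[N])\qquad\text{and}\qquad\{x\}\times\Delta\quad(x\in X,\ \Delta\text{ a domino chosen for }x).\]
They partition $X\times Y\times Y$: above a point $x$, the sets of the first kind cover exactly the cells of $H(x)\times\{1\}$, once each, and the dominoes cover the rest.

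Every domino is a product of some $V_p\cup V_{p+1}$ and some $V_{p'}$, in one order or the other. So~\eqref{eq:path} gives
\[\cost(X\times Y\times Y)\le\ell^2K^{2\ell+2}\big(N+|X|N^2(4\eta)^s\big).\]
We have $|X|N\le\Lambda^{g'}\le\Lambda^{6sg}$ and $4\eta\le(64\eps)^{g/2}=\Lambda^{-6g}$, so the bracket is at most $2N$. Also
\[2\ell^2\le4^\ell\le2^{g'},\qquad K^2\le2^{g'},\qquad K^{2\ell}=a^{g'},\qquad N\le2^{(b+1)g'}.\]
The cost is therefore at most $(2^{b+3}a)^{g'}$, as required. The claim about side lengths holds because $M\le N\le4^{d'}$ and $2b+3\le4^{d'}$.
\end{proof}

\subsection{Completing the proof}

We still need admissible partitions to start from. The next lemma makes one out of any partition whose base $\gamma$ is at least $2+\delta$. The point is that the loss $\Omega$ was fixed before $R$ and $D$ were chosen.

\begin{lemma}\label{lem:start}
Let $\gamma\ge2+\delta$ and $g\ge1$, and suppose that $\fo(n,g)\le\gamma^g$. Then $\{0,\dots,n-1\}^{gD}$, with its coordinates split into $g$ groups, has an admissible partition $\cT$ with $w_R(\cT)\le(\Omega\gamma^D)^g$.
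\end{lemma}

\begin{proof}
Cut each side into the three odd sets $\{0\}$, $\{1,\dots,n-2\}$ and $\{n-1\}$, which we regard as letters. Given a point and a group, read off the letters containing the successive coordinates in that group. Stop after $j$ letters if at least $2u_j$ of them are the middle letter, or if $j=D$.

Classify the points by the $g$ words obtained in this way. A class is the product of the letters that were read with a full box in the $q$ unread coordinates. By~\eqref{eq:alldim} it can be partitioned into at most $3^g\gamma^q$ tiles. Let $\cT$ consist of all these tiles. A tile is rich on every group whose word is shorter than $D$, and it has no wide side on the other groups. So $\cT$ is admissible.

A word of length $j$ that arises has at most $2u_j+1$ middle letters. Put $z=\delta/2$, so that $z^{-2\theta}=e^{\delta/12}$ and $2+z\le e^{-\delta/6}\gamma$. Giving the middle letter weight $z$ and the other two weight $1$, we see that the number $c_j$ of words of length $j$ that arise satisfies
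\[c_j\le z^{-2u_j-1}(2+z)^j\le z^{-2h-1}e^{-\delta j/12}\gamma^j.\]
By the choice of $D$ we have $\eps^{-R}e^{-\delta D/12}\le1$. Hence
\[w_R(\cT)^{1/g}\le3\gamma^D\Big(\sum_{j<D}c_j\gamma^{-j}+\eps^{-R}c_D\gamma^{-D}\Big)\le3\gamma^Dz^{-2h-1}\Big(\frac{12}\delta+1\Big)\le\Omega\gamma^D.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\fo(n,g)\le\gamma^g$ for some $n$ and $g$, where $2+\delta\le\gamma\le3$. We show how to reduce $\gamma$. Since $(\gamma/2)^b\ge1+b\delta/2\ge16$, we have $2^{b+3}\le\gamma^b/2$.

Start from the partition given by Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:step} with $r=R,R-1,\dots,1$ in turn. After $i\le R$ applications there are $(2\ell)^ig$ groups, the dimension is $D+ib$ times the number of groups, and we may take
\[a=\Omega\gamma^D2^{(b+3)i}\le2^{-i}\,\Omega\,\gamma^{D+ib}.\]
This is at most $2^R4^L\le2^\ell$, so every application is allowed. At the end $a\le\gamma^L/2$, and $w_0$ simply counts tiles. We have thus partitioned an odd box of dimension $g_1=L(2\ell)^Rg$ into at most $(2^{-1/L}\gamma)^{g_1}$ tiles. If $n_1$ is the length of its longest side, then
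\[\fo(n_1,g_1)\le(2^{-1/L}\gamma)^{g_1}.\]

Begin with $n=3$, $g=1$ and $\gamma=3$, and repeat this procedure until $\gamma<2+\delta$. At most $L$ repetitions are needed, so we arrive at $n_*$ and $d_*$ with
\[\fo(n_*,d_*)\le(2+\delta)^{d_*},\qquad\qquad d_*\le\big(L(2\ell)^R\big)^L\le\exp(\delta^{-O(1)}).\]
The dimension never decreases during the process. The longest side grows only in applications of Lemma~\ref{lem:step}, each of which at least doubles the dimension. The values of $d'$ in these applications therefore sum to at most $2d_*$, and so $n_*\le3\cdot16^{d_*}$.

By~\eqref{eq:alldim}, for all odd $n\ge n_*$ and all $d\ge4d_*/\delta$ we have
\[\fo(n,d)\le3^{d_*}(2+\delta)^d\le(2+2\delta)^d.\]
Replacing $\delta$ by $\delta/2$ gives the stated bound. The matching lower bound is Theorem~\ref{thm:abhk}.
\end{proof}

We finish the section with the observation about short sides.

\begin{proof}[Proof of Proposition~\ref{prop:five}]
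It is enough to treat $n=5$. The partition of $[5]^3$ into $25$ tiles listed in the appendix of~\cite{BLLW} contains the three tiles $\{2,4,5\}\times S\times\{3\}$ with $S=\{1,4,5\},\{2\},\{3\}$. Their union is $U=\{2,4,5\}\times[5]\times\{3\}$, which has a full side. So for $d\ge3$ the set $U\times[5]^{d-3}$ can be partitioned into $\fo(5,d-2)$ tiles. Multiplying each of the other $22$ tiles by an optimal partition of $[5]^{d-3}$, we obtain
\[\fo(5,d)\le\fo(5,d-2)+22\fo(5,d-3).\]
The result follows, since $2.921^3>2.921+22$.
\end{proof}

\section{Piercing}\label{sec:pierce}

For the piercing problem two copies are enough, and we can add one dimension at a time. A proper brick has no wide side, so a plain majority can take the place of the rule $\chi$. We first build a partition in which every line meets a brick that is inner in the direction of that line, although a typical brick has few inner sides. We then refine each brick in its inner directions only.

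Write $t(B)$ for the number of inner sides of a brick $B$. Call a partition into proper bricks \emph{blocking} if, for every $i$, every line in direction $i$ meets a brick whose $i$th side is inner.

\begin{lemma}\label{lem:block}
Let $d\ge1$ and $t_0=\lceil\sqrt{2d\log(4d)}\,\rceil$. Some $d$-dimensional box has a blocking partition $\cT$ with
\[\sum_{B\in\cT}4^{t(B)}\le e\,2^d(4d)^{t_0}.\]
\end{lemma}

\begin{proof}
Put $\varphi(t)=4^t(4d)^{\max\{t_0-t,0\}}$ and $\varphi(\cT)=\sum_{B\in\cT}\varphi(t(B))$. For every integer $t\ge0$ we have
\begin{equation}\label{eq:phi}
e^{-t^2/(2d)}\varphi(t+1)\le\varphi(t)/d.
\end{equation}
Indeed, if $t<t_0$ then $\varphi(t+1)=\varphi(t)/d$, while if $t\ge t_0$ then $\varphi(t+1)=4\varphi(t)$ and $e^{-t^2/(2d)}\le1/(4d)$.

We construct blocking partitions $\cT_q$ in dimensions $q=0,1,\dots,d$ with $\varphi(\cT_q)\le(2+2/d)^q(4d)^{t_0}$. Then $\cT_d$ is as required. Let $\cT_0$ consist of a single point. Given a partition $\cT_q$ of $A$, replace it by a random reflection, and partition $A^{[2]}\times\{0,1,2,3\}$ into the bricks
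\[\pi_1^{-1}(B)\times\{0,1\}\qquad\text{and}\qquad\pi_2^{-1}(B)\times\{2,3\}\qquad(B\in\cT_q).\]
Cut the first of these in two along the last coordinate if $\sum_i\rho_i(B)\le0$, and do the same to the second if $\sum_i\lambda_i(B)\le0$. Call the result $\cT_{q+1}$.

We check that $\cT_{q+1}$ is blocking. A line in one of the first $q$ directions lies in a single layer, and the relevant $\pi_j$ maps it onto a line of $A$. It therefore meets a suitable brick by Lemma~\ref{lem:stretch}(a). A line in the new direction lies above a point of $\pi_1^{-1}(B)\cap\pi_2^{-1}(B')$ for some $B,B'\in\cT_q$. By Lemma~\ref{lem:stretch}(b) we have $\sum_i\rho_i(B)+\sum_i\lambda_i(B')\le0$. So at least one of the two bricks on this line was cut, and the line meets a brick whose last side is $\{1\}$ or $\{2\}$.

If $t(B)=t$, then each of $\sum_i\rho_i(B)$ and $\sum_i\lambda_i(B)$ is $t$ plus a sum of at most $d$ independent uniform signs. Each of the two cuts is thus made with probability at most $e^{-t^2/(2d)}$. A cut replaces a brick having $t$ inner sides by one having $t$ and one having $t+1$. By~\eqref{eq:phi}, the expectation of $\varphi(\cT_{q+1})$ is at most $(2+2/d)\varphi(\cT_q)$, and we fix a reflection for which this bound holds.
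\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pierce}]
Take the partition $\cT$ from Lemma~\ref{lem:block}, and replace every element of every side by a long interval, so that the ambient box becomes $[n]^d$. Consider a brick $B$ with $t=t(B)\ge1$. By~\eqref{eq:oldbrick}, the product of its inner sides has a $k$-piercing partition into at most $4^tk$ bricks. Subdivide $B$ accordingly, leaving its other sides intact.

Every line in direction $i$ meets a brick of $\cT$ whose $i$th side is inner, and inside that brick it now meets at least $k$ parts. All the parts are proper bricks, and their number is at most
\[k\sum_{B\in\cT}4^{t(B)}\le e\,2^d(4d)^{t_0}k=2^{\,d+O(\sqrt d\,\log^{3/2}d)}\,k.\qedhere\]
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

We have determined the base of the exponential in both problems, but not the lower order terms. Write $\fo(d)$ for the minimum of $\fo(n,d)$ over odd $n$. Theorem~\ref{thm:main} gives $\fo(d)\le2^{d+O(d/\log^cd)}$ for some $c>0$, whereas by Lemma~\ref{lem:signed} fewer than $2^{d+1}$ tiles suffice if signs are allowed.

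\begin{question}
Is $\fo(d)/2^d$ unbounded? Is it at most $\exp(O(d^{1-c}))$ for some $c>0$?
\end{question}

For fixed side length, Theorems~\ref{thm:bllw} and~\ref{thm:main} show that $\alpha_n-2$ lies between $2^{2-n}$ and $(\log\log n)^{-c}$ when $n$ is large. At the other end we know only that $15/7\le\alpha_5\le2.921$.

\begin{question}
How quickly does $\alpha_n$ tend to $2$? What is $\alpha_5$?
\end{question}

For bricks and $k\ge3$, the ratio $\pbr(d,k)/(2^dk)$ is at least a constant multiple of $d$ by~\eqref{eq:oldbrick}, and at most $\exp(O(\sqrt d\log^{3/2}d))$ by Theorem~\ref{thm:pierce}.

\begin{question}
Is $\pbr(d,k)\le d^{O(1)}2^dk$?
\end{question}

Finally, Question 5.3 of~\cite{BLLW} asks whether $\pbox(d,k)/k$ must be exponential in $d$ when $k$ is very large. This remains open, but Theorem~\ref{thm:pierce} shows that the base cannot exceed $2$.

\end{document}
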